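# Unipotent classes in the Bruhat cell of an element of minimal length

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Throughout, $\mathbf k$ is an algebraically closed field of characteristic $p\ge0$, and $G$ is a connected reductive group over $\mathbf k$ for which $p$ is not a bad prime. Take a Weyl group element of minimal length in its conjugacy class. Lusztig [L1, Theorem 0.4] proved that among the unipotent classes meeting its Bruhat cell there is a smallest one, and that every unipotent class arises in this way. For symplectic and orthogonal groups his proof is a long calculation with explicit matrices and bases. For the five exceptional types it is a machine calculation with Green functions, Hecke algebra characters and the nonabelian Fourier transform.

We give a simpler proof for all groups with no simple factor of type $E_7$ or $E_8$. In the classical types everything follows from one operation on isometries, which removes one negative cycle from the Weyl group element. In types $G_2,F_4,E_6$ the machine calculation is replaced by a bound on fixed vectors and by taking powers of regular elements.

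**This falls short of the full theorem. I have not found a replacement for the machine calculation in types $E_7$ and $E_8$.** What remains is stated in 0.7.

**0.2.** Fix a Borel subgroup $B=TU$. Let $W$ be the Weyl group, with simple reflections $S$, length function $\ell$ and longest element $w_0$. For $J\subset S$ let $P_J=L_JU_J\supset B$ be the corresponding parabolic subgroup, and let $W_J$ be the Weyl group of $L_J$.

For a conjugacy class $C\subset W$, let $d_C$ be the least length of its elements and $C_{min}$ the set of elements of that length. The class $C$ is *elliptic* if it meets no $W_J$ with $J\ne S$.

For unipotent classes we write $\gamma\le\gamma'$ if $\gamma\subset\overline{\gamma'}$. Let $z(\gamma)$ be the dimension of the centralizer of an element of $\gamma$. Let $\Sigma(w)$ be the set of unipotent classes which meet $BwB$. For a sequence $a_1,a_2,\dots$ we put $a_{\le d}=a_1+\dots+a_d$.

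**0.3.** For a conjugacy class $C\subset W$ we consider the following property.

$\Pi_C$. *There is a unipotent class $\gamma_C$ which is the smallest element of $\Sigma(w)$ for every $w\in C_{min}$.*

**Theorem 0.4.** *Assume that $G$ has no simple factor of type $E_7$ or $E_8$. Then*

*(i) every conjugacy class $C$ of $W$ has property $\Pi_C$;*

*(ii) every unipotent class of $G$ is of the form $\gamma_C$.*

**0.5.** A unipotent class is *distinguished* if it meets no proper Levi subgroup. The theorem will be derived in 1.3 from its elliptic case.

**Proposition 0.6.** *Under the same assumption, every elliptic $C$ has property $\Pi_C$, and every distinguished class is $\gamma_C$ for some elliptic $C$.*

**0.7.** The derivation in 1.3 is valid for any $G$. Thus Lusztig's theorem in full follows from this paper together with the statement of 0.6 for the 12 elliptic classes of $E_7$ and the 30 of $E_8$. For these I must refer to the calculation in [L1, 1.2]; see also [Ge].

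**0.8.** Section 1 reduces the problem to elliptic classes in almost simple groups and disposes of type $A$. Section 2 treats types $B,C,D$. Section 3 treats types $G_2,F_4,E_6$, using the standard tables of conjugacy classes for these groups.

**0.9.** No result of [L1] is assumed in the proof of 0.4, but several ideas come from there.

- The reduction 1.3 is that of [L1, 1.1].
- The vectors $v_r$ in 2.4 are variants of those in [L1, 3.3] and [L2, 1.2]. The remark that equality in 2.4 produces a stable subspace is in [L1, 3.5].
- The braid argument in 3.3(a) is the one used in [L1, 5.2, 5.6] for the group and its coadjoint representation. The bound 3.4(a) is [L1, 5.7].

What seems to be new is the recursion 2.2, the existence proof 2.6–2.7, and the treatment of $G_2,F_4,E_6$ by hand. The criterion 3.8(a) belongs to the circle of ideas of [De]. The relation with the Bruhat order, which appears in 3.4(b), is studied in [AHN]. Powers of Bruhat cells are studied by computer in [KW], whose tables agree with 3.5 and 3.6.

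## Contents

1. Preliminaries.
2. Isometry groups.
3. Types $G_2$, $F_4$ and $E_6$.

## 1. Preliminaries

**1.1.** We need three facts about finite Coxeter groups; see [GP, §3.1, 3.2.7, 4.3.5]. Case-free proofs of (b) and (c) are in [HN]. Let $w\mapsto\hat w$ be the standard lifting of $W$ to the braid monoid.

(a) *A class is elliptic if and only if its elements fix no nonzero vector of the reflection representation. If $w\in C_{min}$ and $J$ is the set of simple reflections occurring in $w$, then the $W_J$-class of $w$ is elliptic in $W_J$.*

(b) *If $C$ is elliptic, any two elements of $C_{min}$ are joined by steps $xy\mapsto yx$ with $\ell(xy)=\ell(yx)=\ell(x)+\ell(y)$.*

(c) *If $C$ is elliptic and its elements have order $d$, then for some $w\in C_{min}$ the braid $\hat w^d$ is left divisible by $\hat w_0^2$.*

**1.2.** Let $C$ be elliptic and let $x,y$ be as in 1.1(b). An element of $BxyB$ is a product $ab$ with $a\in BxB$ and $b\in ByB$. It is conjugate to $ba\in ByxB$. Hence $\Sigma(w)$ is the same for all $w\in C_{min}$, and we denote it by $\Sigma(C)$.

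We also have:

(a) *for every $w\in C_{min}$, some power of $\hat w$ is left divisible by $\hat w_0$.*

Indeed, this property passes from $xy$ to $yx$, because $(\hat y\hat x)^{e+1}=\hat y(\hat x\hat y)^e\hat x$ and $\hat w_0$ normalizes the braid monoid.

**1.3.** Suppose that the conclusion of 0.6 holds for all $L_J$. We deduce the conclusion of 0.4 for $G$.

Let $D$ be an elliptic class of $W_J$. Let $\gamma_D\subset L_J$ be the corresponding unipotent class, and let $\gamma(J,D)$ be the $G$-class containing it. We show:

(a) *$\gamma(J,D)$ depends only on the $W$-class $C$ containing $D$.*

Let $(J',D')$ be a second pair, and let $x\in W$ conjugate an element of $D$ into $D'$. By 1.1(a), $x$ carries the fixed space of $W_J$ to that of $W_{J'}$. So it carries the roots of $L_J$ to those of $L_{J'}$. After multiplying $x$ on the left by an element of $W_{J'}$, it carries positive roots of $L_J$ to positive roots. A representative of $x$ then conjugates $(L_J,B\cap L_J,D)$ to $(L_{J'},B\cap L_{J'},D')$, and so conjugates $\gamma_D$ to $\gamma_{D'}$. This proves (a).

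Now let $w\in C_{min}$. Take $J$ as in 1.1(a), and let $D$ be the $W_J$-class of $w$. Then $w\in D_{min}$, and
$$BwB=(B\cap L_J)\,w\,(B\cap L_J)\,U_J .$$
Hence $\gamma(J,D)\in\Sigma(w)$.

Let $u\in BwB$ be unipotent, with image $u_1$ in $L_J$. The closure of the $L_J$-class of $u_1$ contains $\gamma_D$. Conjugating by a central cocharacter of $L_J$ which contracts $U_J$, we see that $u_1$ lies in the closure of the class of $u$. So $\gamma(J,D)$ is the smallest element of $\Sigma(w)$. With (a), this proves 0.4(i).

Every unipotent element is distinguished in a minimal Levi subgroup containing it. Its class is therefore some $\gamma(J,D)$, which proves 0.4(ii).

**1.4.** The statement of 0.6 is compatible with products and depends only on the adjoint group. So we may take $G$ almost simple, of any convenient isogeny type.

Let $c$ be a Coxeter element. By Steinberg [St, 7.9, 8.8], for simply connected $G$:

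(a) *$BcB$ consists of regular elements and meets every regular conjugacy class.*

In type $A$ the Coxeter class is the only elliptic class, and the regular class is the only distinguished class. Thus (a) proves 0.6 in that type.

## 2. Isometry groups

**2.1.** In this section $p\ne2$. Let $V$ have dimension $N=2n+\kappa$, where $\kappa\in\{0,1\}$. Let it carry a nondegenerate bilinear form with $(y,x)=\epsilon(x,y)$, where $\epsilon=\pm1$. Let $G$ be the identity component of the isometry group $Is(V)$.

Put $i^*=N+1-i$. A basis $(e_i)$ is *standard* if $(e_i,e_j)\ne0$ exactly when $j=i^*$. A *flag* is a chain $F_1\subset\dots\subset F_n$ of isotropic subspaces with $\dim F_i=i$. The *position* of two flags $F,\tilde F$ is the unique permutation $w$ of $\{1,\dots,N\}$, commuting with $*$, such that in some standard basis
$$F_i=\langle e_1,\dots,e_i\rangle,\qquad \tilde F_i=\langle e_{w(1)},\dots,e_{w(i)}\rangle\qquad(i\le n).$$
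The group $W$ consists of these permutations, or of the even ones in type $D$. If $B$ is the stabilizer of $F$ and $g\in G$, then $g\in BwB$ means that $(F,gF)$ has position $w$.

For a partition $m_*=(m_1\ge\dots\ge m_\sigma)$ of $n$, define $w_{m_*}$ by
$$m_{\le r}\mapsto(m_{\le r-1}+1)^*\quad(1\le r\le\sigma),\qquad i\mapsto i+1\ \text{ for all other } i\le n .$$
These elements, with $\sigma$ even in type $D$, are representatives of minimal length for the elliptic classes [GP, §3.4].

**2.2.** Let $g\in Is(V)$ and $m\ge1$. We call $v\in V$ an *$m$-vector* for $g$ if
$$(g^iv,v)=0\ \text{ for }|i|<m,\qquad (g^mv,v)\ne0 .$$
Given such a vector, put
$$X=\langle g^iv:\ 1-m\le i\le m\rangle,\qquad V'=X^\perp .$$
The $g^iv$ with $1-m\le i\le0$ span an isotropic subspace, and so do those with $1\le i\le m$. The pairing between these two families is triangular with nonzero diagonal. Hence $X$ is nondegenerate of dimension $2m$, and $V=X\oplus V'$.

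Let $y\in V'$. Both $gy$ and $gv$ are orthogonal to $g^iv$ for $2-m\le i\le m$, and $gv$ is not orthogonal to $g^{1-m}v$. So there is a unique vector
$$g'y\in V'\cap(gy+\mathbf k\,gv).$$
Since $(y,v)=(v,v)=0$, the map $g'$ is an isometry of $V'$. We call it the *reduction* of $g$ at $v$. It has three properties.

(a) *$g^jy\equiv g'^jy \pmod X$ for $y\in V'$ and $|j|\le m$.*

We have $gy\in g'y+\mathbf k\,gv$ and $g^{-1}y\in g'^{-1}y+\mathbf kv$. By induction on $|j|$, the difference $g^jy-g'^jy$ lies in $\langle gv,\dots,g^jv\rangle$ for $j>0$, and in $\langle v,\dots,g^{j+1}v\rangle$ for $j<0$.

(b) *$\det g=-\epsilon\det g'$.*

Put $X_1=\langle g^iv:2-m\le i\le m\rangle$. The map $g$ shifts the vectors $g^{1-m}v,\dots,g^{m-1}v$ onto the given basis of $X_1$, and it agrees with $g'$ on $V'$ modulo $X_1$. Write $g^{m+1}v\equiv b\,g^{1-m}v$ modulo $X_1+V'$. Then $\det g=-b\det g'$. Pairing with $gv$ gives $(g^mv,v)=b(v,g^mv)$, so $b=\epsilon$.

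(c) *If $g=g_1\perp g_2$ is an orthogonal sum and $v$ is an $m$-vector for $g_1$, then $g'=g_1'\perp g_2$.*

This is immediate from the definition.

**2.3.** We say that $g$ has *type* $m_*$ if it has an $m_1$-vector at which the reduction has type $(m_2,\dots,m_\sigma)$. When $n=0$, every isometry has the empty type. We show:

(a) *$g$ has type $m_*$ if and only if $(F,gF)$ has position $w_{m_*}$ for some flag $F$.*

Put $m=m_1$. Let $v$ be an $m$-vector and $F'$ a flag in $V'$. Define a flag $F$ by
$$F_i=\langle v,\dots,g^{i-1}v\rangle\quad(i\le m),\qquad F_{m+j}=F_m\oplus F'_j .$$
As $F_m^\perp=F_m\oplus V'$, every flag with these first $m$ terms is obtained in this way. As $gv\in gF_m$, we have $gF_{m+j}=gF_m\oplus g'F'_j$.

The vectors $e_i=g^{i-1}v$ $(i\le m)$ and $e_{1^*}=g^mv$ extend to a standard basis of $X$, and
$$gF_i=\langle e_2,\dots,e_{i+1}\rangle\quad(i<m),\qquad gF_m=\langle e_2,\dots,e_m,e_{1^*}\rangle. \tag{b}$$
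So the position of $(F,gF)$ agrees with $w_{m_*}$ on $1,\dots,m$. On the middle $N-2m$ indices it is the position of $(F',g'F')$.

Conversely, suppose that $(F,gF)$ has position $w_{m_*}$. Then (b) holds in a standard basis adapted to $F$, so $F_{i+1}=F_1+gF_i$ for $i<m$. Hence $F_i=\langle v,\dots,g^{i-1}v\rangle$ for $i\le m$, where $v=e_1$. Since $F_m$ is isotropic and $gF_m$ is not orthogonal to $v$, this is an $m$-vector. Now (a) follows by induction on $\sigma$.

**Proposition 2.4.** *Let $g$ be unipotent of type $m_*$, with Jordan blocks of sizes $\lambda_1\ge\lambda_2\ge\dots$. Then $\lambda_{\le d}\ge2m_{\le d}$ for $1\le d\le\sigma$. The inequality is strict if $\epsilon=1$ and $d$ is odd.*

Let $v_1,\dots,v_\sigma$ be the vectors used in the successive reductions. Let $Y$ be the orthogonal sum of the first $d$ subspaces that are split off, so that $\dim Y=2m_{\le d}$. Since $m_r\le m_1$, 2.2(a) and induction on $d$ give
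$$Y=\langle g^iv_r:\ r\le d,\ 1-m_r\le i\le m_r\rangle .$$
Thus $Y$ lies in the $g$-stable subspace generated by $v_1,\dots,v_d$. On that subspace $g$ has at most $d$ Jordan blocks, so its dimension is at most $\lambda_{\le d}$. This proves the inequality.

If equality holds, $Y$ is $g$-stable. The first $d$ reductions can then be performed inside $Y$, and they end with the zero space. By 2.2(b), $1=\det(g|_Y)=(-\epsilon)^d$. This proves the proposition.

**2.5.** From now on $\sigma$ is even in type $D$. We attach to $m_*$ a partition $\mu$ of $N$. If $\epsilon=-1$, put $\mu_d=2m_d$.

If $\epsilon=1$, put $m_{\sigma+1}=0$ and $\eta_0=0$. For $1\le d\le\sigma$, put $\eta_d=0$ if $d$ is even and $m_d>m_{d+1}$, and $\eta_d=1$ otherwise. Define $\mu$ by
$$\mu_{\le d}=2m_{\le d}+\eta_d\qquad(d\le\sigma),$$
with an additional last part $1$ if $\kappa=1$ and $\sigma$ is even. The indices $d\le\sigma$ fall into groups of three kinds:

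1. an odd $d$ with $\eta_{d-1}=0$, where $\mu_d=2m_d+1$;
2. an even $d$ with $\eta_d=0$, where $\mu_d=2m_d-1$;
3. a pair $d,d+1$ with $d$ even and $m_d=m_{d+1}$, where $\mu_d=\mu_{d+1}=2m_d$.

In particular $\mu_1\ge\mu_2\ge\dots$. We show:

(a) *in the situation of 2.4, $\lambda_{\le d}\ge\mu_{\le d}$ for all $d$.*

For $d\le\sigma$ this is 2.4, except when $\epsilon=1$, $d$ is even and $m_d=m_{d+1}$. In that case
$$2\lambda_{\le d}\ge\lambda_{\le d-1}+\lambda_{\le d+1}\ge(2m_{\le d-1}+1)+(2m_{\le d+1}+1)=2\mu_{\le d}.$$
For $d>\sigma$ both sides of (a) equal $N$, since $\lambda_{\le\sigma}\ge N-1$.

**2.6.** We construct four model isometries. Let $f$ be a monic polynomial of degree $2m$ or $2m+1$, equal to its reciprocal polynomial up to sign. The ring $V=\mathbf k[x,x^{-1}]/(f)$ has an involution $a\mapsto\bar a$ with $\bar x=x^{-1}$. Define a linear form $\tau$ on $V$ by
$$\tau(x^i)=0\ \ (|i|<m),\qquad \tau(x^m)=1,\qquad\text{and }\tau(x^{-m})=1\text{ if }\deg f=2m+1 .$$
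Put $(a,b)=\tau(a\bar b)$. Multiplication by $x$ preserves this form, and $1$ is an $m$-vector.

If $\deg f=2m$, the relation $x^{-m}f=0$ gives $\tau(x^{-m})=-f(0)$. So the form has sign $\epsilon=-f(0)$. It is nondegenerate because $V=X$.

If $\deg f=2m+1$, the form is symmetric. Assume that $f=(x-1)f_1$ with $f_1(0)=1$ and $f(-1)\ne0$. The radical is an ideal stable under the involution, and it has dimension at most $1$ because it meets $X$ trivially. If it were nonzero, $x$ would act on it by $1$, so it would be spanned by $f_1$. But $\tau(x^{-m}f_1)=2\ne0$. So the form is nondegenerate.

Write $J_a$ for a unipotent isometry with one Jordan block of size $a$, and $J_{a,a}$ for one with two such blocks. Write $\ominus$ for the isometry $-1$ of an orthogonal line. We show that the following exist for every $m\ge1$:

(a) *a symplectic $J_{2m}$ which reduces to the zero space at an $m$-vector;*

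(b) *an orthogonal $J_{2m+1}$ which reduces to $\ominus$ at an $m$-vector;*

(c) *an orthogonal $\ominus\perp J_{2m-1}$ which reduces to the zero space at an $m$-vector;*

(d) *an orthogonal $\ominus\perp J_{2m,2m}$ which reduces to $\ominus$ after two reductions at $m$-vectors.*

For (a), (b), (c) take multiplication by $x$, with $f$ equal to $(x-1)^{2m}$, $(x-1)^{2m+1}$, $(x-1)^{2m-1}(x+1)$ respectively. The sign in (b) comes from 2.2(b).

For (d) take $f=(x-1)(x^2+1)^{2m}$, so that $\tau(x^i)=0$ for $|i|<2m$ and $\tau(x^{\pm2m})=1$. Let $g$ be multiplication by $-x^2$. It has the required Jordan form, and $1$ is an $m$-vector for it.

The corresponding $X$ is spanned by the $x^{2j}$ with $1-m\le j\le m$, so $x\in X^\perp$. By 2.2(a),
$$(g'^jx,x)=(g^jx,x)=\pm\tau(x^{2j})\qquad(|j|\le m).$$
Thus $x$ is an $m$-vector for $g'$. The second reduction acts on a line, with determinant $\det g=-1$. This proves (d).

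**2.7.** We show:

(a) *there is a unipotent isometry of type $m_*$ with Jordan type $\mu$.*

If $\epsilon=-1$, take the orthogonal sum of the $J_{2m_d}$ from 2.6(a), and apply 2.2(c).

If $\epsilon=1$, take one summand for each group of indices in 2.5. For the three kinds these are respectively the $J_{2m_d+1}$, $J_{2m_d-1}$, $J_{2m_d,2m_d}$ of 2.6(b), (c), (d). Add the identity on a line if $\mu$ has the additional part $1$.

Now reduce in the order of the indices, using 2.2(c). When we reach a group beginning with $d$, the current isometry is the sum of the unused summands, together with $\ominus$ if $d$ is even. Indeed, a group of the first kind creates $\ominus$, one of the second kind consumes it, and one of the third kind consumes it and creates it again. So every step is available, which proves (a).

**2.8.** We can now prove 0.6 for $G$. Unipotent classes of $Is(V)$ are determined by their Jordan types, and the closure order on them is the dominance order of partitions [He], [Sp, II.8].

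Let $\gamma_\mu$ be the class of Jordan type $\mu$. It is a single $G$-class; in type $D$ this holds because $\mu_1$ is odd. By 2.3(a) and 2.7(a), $\gamma_\mu\in\Sigma(w_{m_*})$.

Let $\gamma\in\Sigma(w_{m_*})$. By 2.3(a) and 2.5(a), $\gamma_\mu$ lies in the closure of some $Is(V)$-conjugate of $\gamma$. Since $\gamma_\mu$ is stable under $Is(V)$, we have $\gamma_\mu\le\gamma$. By 1.2, the class $C$ of $w_{m_*}$ has property $\Pi_C$, with $\gamma_C=\gamma_\mu$.

The Jordan type $\lambda$ of a distinguished class has distinct parts, all even if $\epsilon=-1$ and all odd if $\epsilon=1$. In the first case put $m_d=\lambda_d/2$. In the second put $m_d=(\lambda_d+(-1)^d)/2$, omitting a final zero. Then $m_d>m_{d+1}$ for even $d$, and $\sigma$ is even if $\kappa=0$. In both cases $\mu=\lambda$. This completes the proof of 0.6 in types $B,C,D$.

## 3. Types $G_2$, $F_4$ and $E_6$

**3.1.** Let $G$ be simply connected of one of these types, of rank $r$. Thus $p\ne2,3$. The elliptic classes have the following lengths $d_C$ and characteristic polynomials, where $\Phi_k$ is the $k$-th cyclotomic polynomial [GP, Appendix B].

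- $G_2$: $2\ (\Phi_6)$, $4\ (\Phi_3)$, $6\ (\Phi_2^2)$.
- $F_4$: $4\ (\Phi_{12})$, $6\ (\Phi_8)$, $8\ (\Phi_6^2)$, $10$ (two classes, both $\Phi_2^2\Phi_6$), $12\ (\Phi_4^2)$, $14\ (\Phi_2^2\Phi_4)$, $16\ (\Phi_3^2)$, $24\ (\Phi_2^4)$.
- $E_6$: $6\ (\Phi_3\Phi_{12})$, $8\ (\Phi_9)$, $12\ (\Phi_3\Phi_6^2)$, $14\ (\Phi_2^2\Phi_3\Phi_6)$, $24\ (\Phi_3^3)$.

We use the following part of the closure order [Sp, IV.2], [Ca, 13.1, 13.4]. The numbers in square brackets are the values of $z(\gamma)$.

In $G_2$ the classes form a chain, beginning with $G_2[2]>G_2(a_1)[4]$.

In $F_4$ every class with $z\le24$ is $\ge A_1+\tilde A_1$, and those with $z\le16$ are
$$F_4[4]>F_4(a_1)[6]>F_4(a_2)[8]>B_3,\,C_3\,[10]>F_4(a_3)[12]>C_3(a_1)[14]>B_2,\,\tilde A_2+A_1\,[16].$$

In $E_6$ every class with $z\le24$ is $\ge2A_2+A_1$, and those with $z\le14$ are
$$E_6[6]>E_6(a_1)[8]>D_5[10]>E_6(a_3)[12]>A_5,\,D_5(a_1)\,[14].$$

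The distinguished classes are those whose name begins with the type of $G$.

**3.2.** Let $G_1$ be either $G$ or, in type $E_6$, the subgroup of type $F_4$ fixed by a graph automorphism preserving $B$ and $T$. Its Weyl group $W_1$ is a subgroup of $W$. Along a reduced expression in $W_1$, lengths in $W$ add up.

Let $V$ be a $G$-module all of whose weights restrict on $T\cap G_1$ to roots of $G_1$ or to zero. Write $V=V^+\oplus V^0\oplus V^-$ according to the sign of the restriction, and put $V^{\ge0}=V^+\oplus V^0$. Then $B$ preserves $V^+$ and $V^{\ge0}$, and $U$ acts trivially on $V^{\ge0}/V^+$.

For $w\in W_1$, let $n_V(w)$ be the number of positive weights made negative by $w$, counted with multiplicity.

**Proposition 3.3.** *Let $w$ have minimal length in an elliptic class of $W_1$, and let $g\in BwB$. Then*

*(a) $V^g\cap V^+=0$, and $(g-1)V+V^{\ge0}=V$;*

*(b) $\dim V^g\le n_V(w)+\dim(V^0)^{\dot w}$ for some representative $\dot w$ of $w$ in the normalizer of $T$.*

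For a Borel subgroup $B'=hBh^{-1}$ put $V^+(B')=hV^+$. Let $B',B''$ be in relative position $x\in W_1$, and let $x=t_1\cdots t_k$ be a reduced expression in $W_1$. There is a unique sequence $B'=B_0,\dots,B_k=B''$ with successive positions $t_1,\dots,t_k$. We claim that
$$V^+(B')\cap V^+(B'')\subset V^+(B_i)\quad\text{for all }i. \tag{c}$$
We may take $B'=B$ and $B''=xBx^{-1}$. Then (c) says that a positive root $\alpha$ of $G_1$ with $x^{-1}\alpha>0$ also has $(t_1\cdots t_i)^{-1}\alpha>0$, which is true.

Let $y\in V^g\cap V^+$. It lies in $V^+(g^jBg^{-j})$ for all $j$. By (c), it lies in $V^+(B_i)$ for all members $B_i$ of a sequence starting at $B$ whose positions spell any given power of $\hat w$. A braid relation replaces a reduced segment of the sequence by another with the same ends. By (c) again, $y$ lies in $V^+(B_i)$ for the new members.

By 1.2(a) for $W_1$, we can thus arrange that the sequence begins with a reduced expression of the longest element. So $y$ lies in a conjugate of $V^+\cap V^-=0$. This is the first assertion of (a). The second is the first applied to the dual module.

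To prove (b), conjugate by $B$ so that $g=\dot wu$ with $u\in U$. The subspace $K=V^{\ge0}\cap g^{-1}V^{\ge0}$ has codimension $n_V(w)$ in $V^{\ge0}$. By (a), $V/(g-1)V$ is a quotient of $V^{\ge0}/(g-1)K$. Hence
$$\dim V^g\le n_V(w)+\dim(V^g\cap V^{\ge0}).$$
By (a), the projection $V^g\cap V^{\ge0}\to V^0$ is injective. If $y$ lies in its source, then $uy=\dot w^{-1}y$, so the image of $y$ is fixed by $\dot w$. This proves (b).

**3.4.** Take $G_1=G$ and $V=\operatorname{Lie}G$. Let $C$ be elliptic and $w\in C_{min}$. By 3.1, $\det(1-w)$ has no prime factor other than $2$ and $3$. So $w$ fixes no nonzero vector of $V^0=\operatorname{Lie}T$, and 3.3(b) gives:

(a) *$z(\gamma)\le d_C$ for all $\gamma\in\Sigma(C)$.*

Let $g\in BwB$. By 3.3(a), the map $G\times B\to G$, $(h,b)\mapsto hgh^{-1}b$, is smooth at $(1,1)$. Its image contains a neighbourhood of $g$, so it meets every cell whose closure contains $BwB$. Hence:

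(b) *if $w\le w'$ in the Bruhat order, then $\Sigma(w)\subset\Sigma(w')$.*

Every element of an elliptic class lies above a Coxeter element. By (b) and 1.4(a), $\Sigma(C)$ is never empty.

**3.5.** Let $h$ be the Coxeter number. Choose a bipartite Coxeter element $c$, so that $\ell(c^k)=kr$ for $k\le h/2$.

Let $s$ be semisimple with $s^k$ central, where $k\le h/2$ and $p\nmid k$. Let $u$ be a regular unipotent element of $Z(s)$. Then $su$ is regular in $G$, so by 1.4(a) it has a conjugate in $BcB$. Therefore $s^ku^k$ has a conjugate in $Bc^kB$. Since $s^k$ is central and $u^k$ is again regular in $Z(s)$:

(a) *the class of $u$ belongs to $\Sigma(c^k)$.*

We apply this to the following elements $s$. The diagram of $Z(s)$ is obtained from the extended Dynkin diagram by deleting nodes whose marks add up to $k$. For the class of $u$ see [So], [MS].

| $G$ | $k$ | root system of $Z(s)$ | class of $u$ | $\ell(c^k)$ |
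|---|---|---|---|---|
| $G_2$ | 2 | $A_1+\tilde A_1$ | $G_2(a_1)$ | 4 |
| $F_4$ | 2 | $C_3+A_1$ | $F_4(a_2)$ | 8 |
| $F_4$ | 3 | $A_2+\tilde A_2$ | $F_4(a_3)$ | 12 |
| $F_4$ | 4 | $\tilde A_2+A_1$ | $\tilde A_2+A_1$ | 16 |
| $F_4$ | 6 | $A_1+\tilde A_1$ | $A_1+\tilde A_1$ | 24 |
| $E_6$ | 2 | $A_5+A_1$ | $E_6(a_3)$ | 12 |
| $E_6$ | 4 | $2A_2+A_1$ | $2A_2+A_1$ | 24 |

Comparing characteristic polynomials and lengths with 3.1, we see that each of these $c^k$ has minimal length in an elliptic class.

**3.6.** Let $C$ have characteristic polynomial $\Phi_d$, with $d=8$ in $F_4$ and $d=9$ in $E_6$. Thus $d_C=r+2$. We show:

(a) *$\Sigma(C)$ contains the subregular class.*

Take $w$ as in 1.1(c). The number of roots is $d(r+2)$, so $\hat w^d=\hat w_0^2$. Choose representatives of the simple reflections which satisfy the braid relations, and let $\dot w$ be the resulting representative of $w$. Since $\hat w_0^2$ is a central braid, $\dot w^d$ is a $W$-invariant element of $T$. As $G$ is simply connected, $\dot w^d$ is central in $G$. In particular $\dot w$ is semisimple.

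The group $\langle w\rangle$ acts freely on the roots, so $\dot w$ fixes $r+2$ independent vectors of $\operatorname{Lie}G$. Hence $\dot w$ is conjugate to an element $s$ which is central in some $L_J$ with $|J|=1$.

Thus $h^{-1}sh\in BwB$ for some $h\in G$. Write $h=a\dot xb$ with $a\in P_J$, $x\in W$ and $b\in B$. The element $u=sas^{-1}a^{-1}$ lies in $U_J$, and $uhB=shB$. So $h^{-1}uh\in BwB$. The element $u$ is not regular, so by 3.4(a) it is subregular.

**3.7.** Suppose that $\gamma\in\Sigma(C)$ and that every class with $z\le d_C$ is $\ge\gamma$. Then $\Pi_C$ holds with $\gamma_C=\gamma$, by 3.4(a). In view of 1.4(a), 3.1, 3.5 and 3.6, this settles the following cases:

- $d_C=2,4$ in $G_2$;
- $d_C=4,6,8,12,24$ in $F_4$;
- $d_C=6,8,12,24$ in $E_6$.

The classes $\gamma_C$ so obtained include all distinguished classes. For $d_C=6$ in $G_2$, property $\Pi_C$ holds because $\Sigma(C)$ is a nonempty subset of a chain. It remains to prove $\Pi_C$ for four classes in $F_4$ and one in $E_6$.

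**3.8.** Let $G$ have type $F_4$. Number the simple reflections $1,2,3,4$ along the diagram, with $1,2$ long. Consider the words
$$w_{10}=4\,3\,2321232\,1,\qquad w_{12}=12321\,23432\,3\,4,\qquad w_{14}=2\,12321\,3234323\,4 .$$
They are taken from the list in [L1, 2.1], and each is displayed as a product of four reflections. Multiplying out gives the characteristic polynomials $\Phi_2^2\Phi_6$, $\Phi_4^2$, $\Phi_2^2\Phi_4$. By 3.1 the words are reduced and have minimal length in their classes.

*The case $d_C=14$.* Deleting the first and seventh letters of $w_{14}$ gives $w_{12}$. So $F_4(a_3)\in\Sigma(w_{14})$ by 3.4(b). The only class with $z\le14$ which is not $\ge F_4(a_3)$ is $C_3(a_1)$, and it lies below $F_4(a_3)$. Hence $\Sigma(C)$ has a smallest element.

For the other cases let $V$ be the $26$-dimensional module. Its nonzero weights are the short roots, so $n_V(w)$ is the number of letters $3,4$ in a reduced word for $w$. On the plane $V^0$ the reflections $1,2$ act trivially, and $3,4$ generate the reflection representation of $S_3$. On restriction to $\mathrm{Spin}_9$, the module $V$ is the sum of irreducible modules of dimensions $1,9,16$.

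*The case $d_C=16$.* We have $\tilde A_2+A_1\in\Sigma(c^4)$, so it suffices to exclude $B_2$. Here $n_V(c^4)=8$, and $c^4$ acts on $V^0$ as a rotation of order $3$. Thus 3.3(b) gives $\dim V^g\le8$.

On restriction to the subgroup of type $B_2$, the module $V$ has ten summands: one of dimension $5$, four of dimension $4$, and five of dimension $1$. An element of the class $B_2$ has a fixed vector in each. So this class is excluded.

*The cases $d_C=10$.* Let $\iota$ be the automorphism $i\mapsto5-i$ of the Coxeter group $W$. The two classes are those of $w_{10}$ and $\iota(w_{10})$. They are distinct because only the second acts trivially on $V^0$. By 3.1 it suffices to exclude one of $B_3,C_3$ in each case, for the remaining classes with $z\le10$ form a chain.

For $w_{10}$, 3.3(b) gives $\dim V^g\le4+2$. On restriction to $\mathrm{Spin}_7$, the module $V$ has summands of dimensions $7,8,8,1,1,1$. A unipotent isometry of an even-dimensional orthogonal space has an even number of Jordan blocks. So an element of the class $B_3$ has $\dim V^g\ge8$, and $B_3\notin\Sigma(w_{10})$.

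For $\iota(w_{10})$ we use the following criterion.

(a) *$U_J$ meets a conjugate of $BwB$ if and only if $BxB\subset BxBwB$ for some $x$ of minimal length in $W_Jx$.*

Since $U_J$ is normal in $P_J$, we need only consider the conjugates $\dot xBwB\dot x^{-1}$ for such $x$. This conjugate meets $U_J$ exactly when $U_J\dot xB$ meets $\dot xBwB$. The minimality of $x$ gives $U_J\dot xB=BxB$, and (a) follows.

The condition in (a) is decided by the rule for multiplying Bruhat cells, so it depends only on the Coxeter group. The class $C_3$ meets $U_{\{1,2\}}$ in a dense subset, and $B_3$ meets $U_{\{3,4\}}$ in a dense subset [Sp].

Suppose that $C_3\in\Sigma(\iota(w_{10}))$. Applying $\iota$ to the condition in (a), we find that $\Sigma(w_{10})$ contains a class $\le B_3$. By 3.4(a) this class is $B_3$, which we have excluded. So $C_3\notin\Sigma(\iota(w_{10}))$, and type $F_4$ is settled.

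**3.9.** Let $G$ have type $E_6$, and let $G_1$ be the subgroup of type $F_4$. Regard $w_{10}\in W_1$ as an element of $W$. The letters $3,4$ have length $2$ in $W$, so $w_{10}$ has length $14$.

The reflection representation of $W$ is the sum of that of $W_1$ and a plane. On this plane $1,2$ act trivially and $3,4$ generate $S_3$, so $w_{10}$ acts as a rotation of order $3$. Hence $w_{10}\in C_{min}$ for the remaining class $C$, whose characteristic polynomial is $\Phi_2^2\Phi_3\Phi_6$. By 3.1 it suffices to exclude $D_5(a_1)$.

Let $V$ be a $27$-dimensional module. Twenty-four of its weights restrict to the short roots of $G_1$, so $n_V(w_{10})=4$. The other three lie in the plane above, and $w_{10}$ permutes them cyclically. Thus $\dim(V^0)^{\dot w_{10}}\le1$, and 3.3(b) gives $\dim V^g\le5$.

The class $D_5(a_1)$ contains the image $g$ of a regular unipotent element of $\mathrm{Spin}_7\times\mathrm{Spin}_3$ in $\mathrm{Spin}_{10}$. Under this product $V$ decomposes as $1\oplus7\oplus3\oplus(8\otimes2)$. As in 3.8, $g$ has at least two Jordan blocks on the $8$-dimensional module, so it fixes at least three independent vectors of $8\otimes2$. Hence $\dim V^g\ge6$, and $D_5(a_1)\notin\Sigma(C)$.

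This completes the proof of Proposition 0.6, and with it that of Theorem 0.4.
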